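# Consistency and growth of mutual information estimators on noise-free dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delayed mutual information is routinely estimated from a single orbit of a deterministic system, and simulations have suggested that the standard estimators are inconsistent on such data. We determine their large-sample behavior and find that it changes at dimension two. Above two, under a recurrence condition and for almost every smooth observable, the mutual information is finite and the $k$-nearest neighbor estimator converges to it almost surely, for every fixed $k$. Neither noise nor mixing is needed. Below two the mutual information is infinite, and we obtain the exact logarithmic growth rates of the histogram, kernel and nearest neighbor estimators for all non-atomic ergodic hyperbolic measures. For the Hénon map these rates are explicit functions of the Lyapunov exponents.

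## I. Introduction

The mutual information between a time series and its delayed copy is a standard measure of nonlinear dependence, and it guides the choice of delay in state space reconstruction [1]. It is usually estimated with histograms, kernels [2] or nearest neighbors [3].

Papana and Kugiumtzis [4] compared these estimators by simulation on chaotic systems. They concluded that none is consistent on noise-free data, and that the nearest neighbor estimator depends least on its parameter. The true values were unknown, so their study could not separate failure of an estimator from convergence to an infinite value.

Most of the theory concerns independent samples. Gao et al. [5] and Zhao and Lai [6] proved consistency and error bounds for the nearest neighbor estimator under conditions on the density. Gao, Ver Steeg and Galstyan [7] showed that it cannot exceed about $\log n$ on $n$ samples. Gorle and Weissman [8] found its limiting bias on a Gaussian channel with vanishing noise. For dependent data, Young and Dunson [9] treated the related entropy estimator under a probabilistic mixing condition.

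For deterministic systems, Ball et al. [10] predicted by a scaling argument that the nearest neighbor estimate grows like $\log(n/k)$ times a ratio of dimensions. Rousseau and Saussol [11] obtained recurrence rates for observations of rapidly mixing systems. Hitting times and pair correlations were studied under mixing assumptions in [12], and Śpiewak [13] analyzed the false nearest neighbors algorithm. The dimension of a typical delay reconstruction was found in [14]. We know of no theorem giving the limit or the growth rate of the nearest neighbor estimate along a noise-free orbit.

We prove both here. The main result, Theorem 3, is strong consistency above dimension two, which reverses the conclusion of [4] in that range. Theorems 1 and 2 give the growth rates and prove the leading term predicted in [10].

Section II defines the estimators, Section III contains the results and proofs, and Section IV discusses their scope.

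## II. Estimators of mutual information

Let $X_i$ be a stationary series, $\tau\ge1$ a lag, and $Z_i=(X_i,X_{i+\tau})$ for $1\le i\le n$. With $\mu_1$ and $\mu_2$ the laws of $X_i$ and $Z_i$,
$$\mathbf I(\tau)=\int\iota\,d\mu_2,\qquad \iota=\log\frac{d\mu_2}{d(\mu_1\times\mu_1)},$$
and $\mathbf I(\tau)=\infty$ if the derivative does not exist. Distances are in the maximum norm, and $B(z,r)$ is the closed ball.

### A. Histogram-based estimator

Divide the range into $b$ equal bins. Let $M_i$, $M_i'$ and $M_i''$ be the occupancies of the cells containing $Z_i$, $X_i$ and $X_{i+\tau}$ in the joint and marginal histograms. The equidistant estimator is
$$I_{\rm ED}=\frac1n\sum_i\log\frac{nM_i}{M_i'M_i''}.$$

### B. $k$-nearest neighbor estimator

Let $\rho_i$ be the distance from $Z_i$ to its $k$th nearest neighbor. Put $n_i=1+\#\{j\ne i:|X_j-X_i|<\rho_i\}$, and define $n_i'$ in the same way from the second coordinate. The estimator of Kraskov et al. [3] is
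$$I_{\rm KNN}=\frac1n\sum_iJ_i,\qquad J_i=\psi(k)+\psi(n)-\psi(n_i)-\psi(n_i'),$$
where $\psi$ is the digamma function.

### C. Kernel estimator

Let $\hat f_2$ be the Gaussian kernel density estimate from all the $Z_i$, with bandwidth $h_2$. Let $\hat f_1,\hat f_1'$ be the marginal estimates, with bandwidth $h_1$. Then
$$I_{\rm KE}=\frac1n\sum_i\log\frac{\hat f_2(Z_i)}{\hat f_1(X_i)\hat f_1'(X_{i+\tau})}.$$

## III. Analysis and results

### A. Setup

Let $T$ be a Lipschitz map of a compact set $\Lambda\subset\mathbb R^N$ into itself, with a non-atomic ergodic invariant probability measure $\mu$. The series is $X_i=\varphi(x_i)$, where $x_i=T^ix$ and $\varphi$ is Lipschitz. A measure $\nu$ has *dimension* $d$ if $\log\nu(B(y,r))/\log r\to d$ as $r\to0$ for $\nu$-almost every $y$. We write $D,d_1,d_2$ for the dimensions of $\mu,\mu_1,\mu_2$ when they exist.

We use the following conditions.

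* **(H)** $T$ is the restriction of a $C^{1+\alpha}$ diffeomorphism of a smooth submanifold, and $\mu$ has no zero Lyapunov exponent. Then $D$ exists [15].
* **(M)** $|\mathrm{Cov}_\mu(u,v\circ T^j)|\le\theta_j\|u\|_{\rm Lip}\|v\|_{\rm Lip}$, where $\theta_j$ decays faster than every power of $j$.
* **(R0)** There are $s>2$ and a finite measurable $L\ge0$ such that, for almost every $x$ and all $j\ge1$,
$$|x-T^jx|\ge j^{-1/s}e^{-\max\{L(x),L(T^jx)\}}.\tag{1}$$
* **(R1)** Condition (R0) holds with $\int L\,d\mu<\infty$.

Typical observables are defined through a random perturbation. Let $\mathcal D_p$ be the half-open dyadic cubes of side $2^{-p}$ that meet $\Lambda$. Let $\chi_Q$ be a rescaled copy of a fixed smooth bump, equal to 1 on $Q$ and to 0 outside the concentric cube $3Q$. Put
$$g=g_0+\sum_{p\ge1}e^{-p^2}\sum_{Q\in\mathcal D_p}\chi_Q\,g_Q,$$
where $g_0$ is a cubic polynomial, each $g_Q$ is a quadratic polynomial, and all coefficients are independent standard normal. Almost surely $g$ is $C^\infty$.

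A property holds for *typical* $\varphi$ if, for every Lipschitz $\varphi_0$, it holds almost surely for $\varphi=\varphi_0+g$. Such a property is prevalent among smooth observables in the sense of [16].

### B. Evaluation criteria and neighbor counts

We ask whether an estimator converges to $\mathbf I(\tau)$ along almost every orbit, and at what rate it grows otherwise. A relation containing $o(1)$ holds *for most $i$* if, for every $\varepsilon>0$, the error exceeds $\varepsilon$ for only $o(n)$ indices. The letters $c,C$ denote positive constants.

In the next two lemmas, (H) or (M) holds, $\Psi:\Lambda\to\mathbb R^m$ is Lipschitz, and $\nu=\Psi_*\mu$ has dimension $d$. The first lemma follows [11] under (M). Under (H) it adapts a conditioning argument of Kontoyiannis [17].

**Lemma 1.** *For every $\varepsilon>0$ there is a set $K$ with $\mu(K)>1-\varepsilon$ such that, for all small $r$ and all $j\ge r^{-\varepsilon}$,*
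$$\mu\{x\in K\cap T^{-j}K:\ |\Psi(x)-\Psi(T^jx)|\le r\}\le r^{d-\varepsilon}.$$

*Proof.* Fix a small $\eta>0$. By Egorov's theorem, choose $K$ on which $\nu(B(\Psi(x),r))\le r^{d-\eta}$ uniformly for small $r$.

Under (M), take the grid cubes $Q$ of side $r$ that meet $\Psi(K)$. Let $w_Q$ be a $1/r$-Lipschitz function between the indicators of $3Q$ and $5Q$. The measure in question is at most
$$\sum_Q\int w_Q(\Psi)\,w_Q(\Psi\circ T^j)\,d\mu\le\sum_Q\nu(5Q)^2+Cr^{-m-2}\theta_j,\tag{2}$$
which is $O(r^{d-\eta})$.

Under (H), we use the countable partition $\mathcal P$ of finite entropy in [15, Sec. 4, (5) and (12)]. Let $\mathcal P_p(x)$ be the atom of $\bigvee_{|t|\le p}T^{-t}\mathcal P$ containing $x$. Almost surely, $\operatorname{diam}\mathcal P_p(x)\le e^{-cp}$ for large $p$, and $-\log\mu(\mathcal P_p(x))=2ph+o(p)$, where $h$ is the entropy rate.

Let $q_p(x)$ be the conditional probability of $\mathcal P_p(x)$ given $\mathcal F_p=\bigvee_{t>p}T^{-t}\mathcal P$. By the chain rule, $-\log q_p$ is a Birkhoff sum over $|t|\le p$ of a function with mean $h$. Hence $q_p(x)\le e^{\eta p}\mu(\mathcal P_p(x))$ for large $p$. Shrink $K$ slightly so that this bound and the diameter bound hold uniformly.

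Take $p=\lceil c^{-1}\log(1/r)\rceil$. Since $j>2p$, the atom $\mathcal P_p(T^jx)$ is determined by $\mathcal F_p$. Given $\mathcal F_p$, the event forces $\mathcal P_p(x)$ into a family of atoms that meet $K$ and whose images lie in one ball of radius $Cr$. These atoms have total measure $O(r^{d-\eta})$. The conditional probability of the event is therefore $O(e^{\eta p}r^{d-\eta})$, which suffices for small $\eta$. ∎

Put $Y_i=\Psi(x_i)$ and $N_i(r)=\#\{j\le n:|Y_j-Y_i|\le r\}$. For an index set $S$, let $N_i^S(r)$ count only $j\in S$. Every finite measure $\lambda$ satisfies
$$\sum_{i\in S}\frac{\lambda(B(Y_i,r))}{N_i^S(r)}\le3^m\lambda(\mathbb R^m).\tag{3}$$
Indeed, in a grid of mesh $r$, the indices in one cell $Q$ contribute at most $\lambda(3Q)$. The same proof applies with cell occupancies in the denominators.

**Lemma 2.** *(a) For almost every $x$ and every $\beta>0$, we have $N_i(n^{-\beta+o(1)})=n^{(1-\beta d)^++o(1)}$ for most $i$. The same holds for cell occupancies in a grid of that mesh.*

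*(b) Suppose the $Y_i$ are almost surely distinct, and let $0<s<d$. There are sets $K$ of measure arbitrarily close to one such that $|\Psi(x)-\Psi(T^jx)|\ge c_Kj^{-1/s}$ whenever $j\ge1$ and $x,T^jx\in K$.*

*Proof.* (a) By monotonicity it suffices to take $r=n^{-\beta}$ with $\beta$ rational. The theorems of Egorov and Birkhoff give $\nu(B(Y_i,r))=n^{-\beta d+o(1)}$ for most $i$. The lower bound then follows from (3) with $\lambda=\nu$, together with $N_i\ge1$.

For the upper bound let $S=\{i:x_i\in K\}$, with $K$ from Lemma 1. The mean of $\sum_{i\in S}N_i^S(r)$ is at most $3nr^{-\varepsilon}+n^2r^{d-\varepsilon}$. By Borel–Cantelli along powers of two, and monotonicity, this sum is eventually at most $n^{1+(1-\beta d)^++C\varepsilon}$. Taking $\lambda=\sum_j\delta_{Y_j}$ in (3) shows that $N_i\le n^\varepsilon N_i^S$ for all but $o(n)$ indices in $S$. Now let $\varepsilon\to0$. The same choice of $\lambda$ compares $N_i$ with cell occupancies.

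(b) Apply Lemma 1 with $\varepsilon<\min(s,d-s)$ and $r=j^{-1/s}$. The bounds are summable in $j$. So for almost every $x\in K$, the infimum of $j^{1/s}|\Psi(x)-\Psi(T^jx)|$ over returns to $K$ is positive. Discard the part of $K$ where it is below a small $c_K$. ∎

**Proposition 1.** *Condition (R0) follows from (H) or (M) when $D>2$. Condition (R1) holds in each of the following cases:*

*(i) (M) holds and $(\mu\times\mu)\{|x-y|\le r\}\le Cr^{s'}$ for some $s'>2$;*

*(ii) $T$ is the translation of a torus of dimension at least three by almost any vector.*

Case (i) asks for correlation dimension above two. It includes all volume-preserving $C^2$ Anosov diffeomorphisms of compact connected manifolds of dimension at least three.

*Proof.* Use Lemma 2(b) with $\Psi$ the identity and $2<s<D$. It gives sets $K_q$ of measure above $1-2^{-q}$ with constants $e^{-a_q}$, where $a_q$ is positive and increasing. Put $L(x)=a_q$ for the least $q$ with $x\in\bigcap_{q'\ge q}K_{q'}$. Then (1) holds.

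In case (i), take $2<s<s'$ and $L(x)=\sup_j\log^+(j^{-1/s}/|x-T^jx|)$. Suppose $|x-T^jx|\le e^{-u}$ with $j<cu$, where $c$ is small and $u$ is large. Some multiple $j'$ of $j$ lies in $[cu,2cu]$, and the Lipschitz property gives $|x-T^{j'}x|\le j'C^{j'}e^{-u}\le j'^{-3}$. Thus $L(x)>u$ implies
$$|x-T^jx|\le\max(e^{-u}j^{-1/s},j^{-3})\quad\text{for some }j\ge cu.$$
As in (2), $\mu\{|x-T^jx|\le r\}\le Cr^{s'}+Cr^{-N-2}\theta_j$. Summing over $j$ gives $\mu\{L>u\}=O(u^{-5})$.

In case (ii), almost every vector is Diophantine, so (1) holds with constant $L$ for any $s<3$. ∎

### C. Equidistant and kernel estimators

**Theorem 1.** *Assume (H) or (M), and suppose that $d_1,d_2$ exist and are positive. Let $b=n^{\beta+o(1)}$ and $h_m=n^{-\beta_m+o(1)}$, with positive exponents. For almost every $x$,*
$$\frac{I_{\rm ED}}{\log n}\to2\min(1,\beta d_1)-\min(1,\beta d_2),$$
$$\frac{I_{\rm KE}}{\log n}\to2(\beta_2-\beta_1)+2\min(1,\beta_1d_1)-\min(1,\beta_2d_2).$$

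*Proof.* Every summand is $O(\log n)$, so it suffices to evaluate most of them. For the histogram, apply Lemma 2(a) to the three occupancies. An unnormalized Gaussian kernel sum at a sample point lies between $cN_i(h)$ and $N_i(h\log n)+1$. Hence the density estimate in dimension $m$ equals $n^{m\beta_m-\min(1,\beta_md_m)+o(1)}$ for most $i$. ∎

### D. $k$-nearest neighbor estimator: growth

**Theorem 2.** *Assume (H) or (M). Suppose that $d_1,d_2$ exist and are positive, and that the $Z_i$ are almost surely distinct. Let $k=n^{\kappa+o(1)}$ with $0\le\kappa<1$, which includes fixed $k$. For almost every $x$,*
$$\frac{I_{\rm KNN}}{\log n}\to(1-\kappa)\,\frac{2d_1-d_2}{d_2}.$$

*Proof.* Put $\beta=(1-\kappa)/d_2$. Lemma 2(a) gives $\rho_i\le n^{-\beta+o(1)}$ for most $i$, and it gives the reverse inequality if $\kappa>0$.

If $\kappa=0$, take $s<d_2$ and $K$ from Lemma 2(b). The points $Z_i$ with $x_i\in K$ are $c_Kn^{-1/s}$-separated. Any other sample point is closer than half this distance to at most one of them. So $\rho_i\ge c_Kn^{-1/s}/2$ outside a fraction $2\mu(K^c)+o(1)$ of the indices.

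In both cases $\rho_i=n^{-\beta+o(1)}$ for most $i$. Since $d_1\le d_2$, Lemma 2(a) gives $n_i,n_i'=n^{1-\beta d_1+o(1)}$ for most $i$. As $J_i=O(\log n)$, the limit is $\kappa+1-2(1-\beta d_1)$. ∎

### E. $k$-nearest neighbor estimator: consistency

**Theorem 3.** *Assume (R0). For typical $\varphi$, almost every $x$, and all fixed $k,\tau\ge1$, the following hold.*

*(a) The empirical distribution of $J_1,\dots,J_n$ converges weakly to the law of*
$$\iota(Z)+\psi(k)-\log\Gamma_k,$$
*where $Z\sim\mu_2$ and $\Gamma_k$ is an independent Gamma$(k,1)$ variable.*

*(b) Under (R1), $\mathbf I(\tau)$ is finite and $I_{\rm KNN}\to\mathbf I(\tau)$.*

For fixed $k$ the correction $\psi(k)$ is calibrated to Poisson neighbor counts. We obtain such counts by moving a small group of sample points rigidly, using two coefficients of $g$, while almost all the others stay fixed. The Fourier estimates are in the style of Kaufman's projection argument [18], and the Poisson law is identified by the recursion underlying Chen's method [19].

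*Proof.* We may assume $2<s<3$. For an integer $\ell\ge1$, let
$$K_\ell=\{L\le\ell\}\cap\{L\circ T^\tau\le\ell\}.$$
Call $i\le n$ *good* if $x_i\in K_\ell$, and put $\nu_n=n^{-1}\sum_{i\ \rm good}\delta_{Z_i}$. Let $u_r$ be the uniform probability density on $B(0,r)$.

The expectation $E$ is over $g$, for a fixed orbit along which (1) holds. We write $A\lesssim A'$ for $A\le Ce^{C\ell}A'$, with $C$ depending only on $\Lambda,s,\tau$. Almost sure statements refer to $(g,x)$, by Fubini's theorem.

**Step 1: Pair estimates.** Write $y'=T^\tau y$, $\Phi(y)=(\varphi(y),\varphi(y'))$, and
$$\Delta(y,z)=\min\{|y-z|,\ |y'-z'|,\ \max(|y-z'|,|y'-z|)\}.$$
If $|y-y'|$ and $|z-z'|$ are at least $\sigma$, then for all $\xi\in\mathbb R^2$ the standard deviation satisfies
$$\operatorname{sd}\big(\xi\cdot(\Phi(y)-\Phi(z))\big)\ge c\sigma^2\Delta(y,z)|\xi|.\tag{4}$$

To prove this, note that a linear functional of $g_0$ has standard deviation at least $c$ times its value on any cubic with bounded coefficients. A product of three affine functions gives such a cubic that vanishes at three given points. Its value at a fourth point can be made the product of the distances to those three.

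Suppose $|y-z'|\ge\Delta$. Then $y$ is at distance at least $\sigma$ from $y'$, at least $\Delta$ from both $z$ and $z'$, and at least $\sigma/2$ from one of these two. Its product of distances is therefore at least $\sigma^2\Delta/2$. The same holds for $z'$. The two cubics give (4) with $|\xi_1|$ and $|\xi_2|$, respectively. If instead $|y'-z|\ge\Delta$, use $z$ and $y'$.

By (1), visits of the orbit to $\{L\le\ell\}$ inside a ball of radius $r$ are at least $(2e^\ell r)^{-s}$ steps apart. Such a ball thus receives at most $1+(n+\tau)(2e^\ell r)^s$ visits. With $\Delta_{ij}=\Delta(x_i,x_j)$, it follows that for good $i$
$$\#\{\text{good }j\ne i:\Delta_{ij}\le r\}\lesssim nr^s.\tag{5}$$
There is no additive constant because the visit at the center is never counted. For the third term of $\Delta$, this is seen by using $x_{j+\tau}\in B(x_i,r)$ when $j>i$, and $x_j\in B(x_{i+\tau},r)$ when $j<i$.

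For good indices, (4) applies with $\sigma=\tau^{-1/s}e^{-\ell}$. Summing Gaussian characteristic functions with (5) gives
$$E|\hat\nu_n(\xi)|^2\lesssim n^{-1}+\min(1,|\xi|^{-s}).\tag{6}$$

The density of $Z_i-Z_j$ is $\lesssim\Delta_{ij}^{-2}$. By (5), the sum of $\Delta_{ij}^{-2}$ over any $\varepsilon n$ good indices $j\neq i$ is $\lesssim n\varepsilon^{1-2/s}$. In particular, for every $r>0$,
$$U_r:=n^{-2}\sum_{i\ne j\ \rm good}u_r(Z_i-Z_j)\quad\text{satisfies}\quad EU_r\lesssim1.\tag{7}$$

**Step 2: Densities at intermediate scales.** In this step $\nu_n$ denotes the measure itself ($m=2$) or either marginal ($m=1$). It converges weakly to the corresponding image $\nu_\infty$ of $\mu|_{K_\ell}$. We claim that almost surely $\nu_\infty$ has a density $f^\ell\in L^2$, and that for each $t>0$ and $r=tn^{-1/(2m)}$,
$$\|u_r*\nu_n-f^\ell\|_2\to0,\qquad\int|u_r*\nu_n-f^\ell|\,d\nu_n\to0.\tag{8}$$
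We also claim that, for $t=1$,
$$\|u_r*\nu_n\|_2\lesssim W,\tag{9}$$
where $W$ is random and finite but does not depend on $n$ or $\ell$.

For integers $a\ge1$ put
$$r_a=e^{-\sqrt a},\quad v_a=u_{r_{a+1}}-u_{r_a},\quad l_a=\lceil r_a^{-m-1/4}\rceil,\quad F_a(x)=\|v_a*\nu_{l_a}\|_2.$$
We have $|\hat v_a(\xi)|\le C\min(1,r_a|\xi|)$ and $\|v_a\|_2^2\le Cr_a^{-m}$. Plancherel's theorem and (6) give $EF_a^2\lesssim r_a^{1/4}+r_a^{s-2}$. Therefore, for a suitable $C'$ and almost every $g$, the function $\sum_\ell e^{-C'\ell}\sum_aF_a$ is $\mu$-integrable.

The measure $\nu_n$ differs by at most $2l_a/n$ in total variation from the average of its sliding blocks of length $l_a$. Hence
$$\|v_a*\nu_n\|_2\le\frac1n\sum_{i=0}^{n-1}F_a(x_i)+Cl_ar_a^{-m/2}/n.$$
Let $a(n)$ satisfy $r_{a(n)+1}<r\le r_{a(n)}$. The last terms, summed over $a\le a(n)$, total $O(n^{-1/8}\log^2n)$. Telescoping and Birkhoff's theorem give
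$$\limsup_n\|(u_{r_{a(n)}}-u_{r_A})*\nu_n\|_2\le\int\sum_{a\ge A}F_a\,d\mu,$$
and the right side tends to zero as $A\to\infty$.

For fixed $A$, $u_{r_A}*\nu_n\to u_{r_A}*\nu_\infty$ in $L^2$. So the functions $u_{r_A}*\nu_\infty$ form a Cauchy sequence. Their limit is $f^\ell$, and $u_{r_{a(n)}}*\nu_n\to f^\ell$. The same holds with $a(n)+1$. Since $r_{a+1}/r_a\to1$, sandwiching gives the first part of (8). Telescoping from $A=1$ gives (9).

For the second part of (8), observe that $|z-y|\le\eta r$ implies
$$(1-\eta)^m\,u_{(1-\eta)r}*\nu_n(z)\le u_r*\nu_n(y)\le(1+\eta)^m\,u_{(1+\eta)r}*\nu_n(z).$$
Take $y$ distributed as $\nu_n$ and $z$ uniform on $B(y,\eta r)$. Then $z$ has density $u_{\eta r}*\nu_n$, which tends to $f^\ell$ in $L^2$. Letting $n\to\infty$ and then $\eta\to0$ gives, for continuous compactly supported $w$,
$$\limsup_n\int|u_r*\nu_n-w|\,d\nu_n\le\int|f^\ell-w|f^\ell.$$
Birkhoff's theorem gives $\int|f^\ell-w|\,d\nu_n\to\int|f^\ell-w|f^\ell$. Letting $w\to f^\ell$ in $L^2$ along a sequence completes (8).

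As $\ell\to\infty$, the $f^\ell$ increase to densities $f_1$ of $\mu_1$ and $f_2$ of $\mu_2$.

**Step 3: Passage to the nearest neighbor scale.** Until Step 7, let $n$ run through
$$\mathcal N=\{\lfloor\exp(a^{1/4})\rfloor:a\in\mathbb N\}.$$
Put $\ell_n=(\log n)^{1/4}$, $p=\lfloor(\log n)^{1/3}\rfloor$ and $\delta=2^{-p}$. Call a quantity *negligible* if its expected absolute value is at most $Ce^{-cp}$ for all $\ell\le\ell_n$. By Borel–Cantelli, it then tends to zero almost surely along $\mathcal N$, uniformly in $\ell\le\ell_n$.

Call good indices $i,j$ *linked* if the sets $\{x_i,x_{i+\tau}\}$ and $\{x_j,x_{j+\tau}\}$ are within distance $2\delta$. Each index is linked to $\lesssim n\delta^s$ others. Let $U_r^*$ be the part of $U_r$ from linked pairs. Step 1 gives $EU_r^*\lesssim\delta^{s-2}$, so $U_r^*$ is negligible for any deterministic $r$.

A *class* $G$ consists of the good $j$ with $x_j\in Q$ and $x_{j+\tau}\in Q'$, for given $Q,Q'\in\mathcal D_p$. There are $n^{o(1)}$ classes. For large $n$ and a nonempty class, $3Q$ and $3Q'$ are disjoint, because $\delta=o(e^{-\ell_n})$. A good $i$ is *free for $G$* if $x_i$ and $x_{i+\tau}$ lie outside $3Q\cup3Q'$. A good index that is not free is linked to every member of $G$.

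Let $r=n^{-1/2+o(1)}$ be deterministic and let $R=n^{-1/4}$. Let $w_i^G\in[0,1]$ be measurable functions of the sample points that are free for $G$. We claim that
$$n^{-2}\sum_G\ \sum_{i\text{ free for }G}\ \sum_{j\in G}w_i^G\,(u_r-u_R)(Z_i-Z_j)\quad\text{is negligible.}\tag{10}$$

Fix $G$ and call its term $S_G$. Put
$$\alpha=\frac1n\sum_{i\ \rm free}w_i^G\delta_{Z_i},\qquad\gamma=\frac1n\sum_{j\in G}\delta_{Z_j},\qquad v=u_r-u_R.$$
Condition on all coefficients of $g$ except the constant terms of $g_Q$ and $g_{Q'}$. These two coefficients leave $\alpha$ unchanged. They translate $\gamma$ by a vector whose density is at most $e^{2p^2}=n^{o(1)}$. As a function of that vector, $S_G$ is a convolution. Plancherel's theorem, Cauchy–Schwarz and $|\hat\alpha|\le1$ give
$$ES_G^2\le n^{o(1)}E\int|\hat\alpha\hat\gamma\hat v|^2\le n^{o(1)}\big(E\|\alpha*v\|_2^2\big)^{1/2}\Big(\int E|\hat\gamma|^4\,|\hat v|^2\Big)^{1/2}.\tag{11}$$
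We have $\alpha\le\nu_n$ and $\|u_r*\nu_n\|_2^2\le4U_{2r}+1/(4nr^2)$, and likewise for $R$. So $E\|\alpha*v\|_2^2\le n^{o(1)}$ by (7).

For the fourth moment, assume by symmetry that $|\xi_1|=|\xi|$. For points $y_1,\dots,y_4\in Q$, put $e=y_1+y_2-y_3-y_4$. Then
$$\operatorname{sd}\big(g_Q(y_1)+g_Q(y_2)-g_Q(y_3)-g_Q(y_4)\big)\ge c\big(|e|+|y_1-y_3|\,|y_2-y_3|\big).$$
Indeed, linear test functions give the term $|e|$. The test function $(\omega\cdot(y-y_3))^2$ gives the value
$$-2\,\big(\omega\cdot(y_1-y_3)\big)\big(\omega\cdot(y_2-y_3)\big)+O(|e|).$$
Choosing the unit vector $\omega$ to bisect the smaller angle between the lines spanned by these two differences gives the second term.

Expand $E|\hat\gamma(\xi)|^4$ over quadruples in $G$. Each term has modulus at most
$$n^{-4}\exp\big\{-ce^{-2p^2}|\xi|^2\big(|e|^2+\min(|y_1-y_3|,|y_2-y_3|)^4\big)\big\}.$$
Sum first over $y_4$ and then over $y_3$, using the bound on visits to balls from Step 1. For $|\xi|\ge1$ this yields
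$$E|\hat\gamma(\xi)|^4\le n^{o(1)}(n^{-1}+|\xi|^{-s})(n^{-1}+|\xi|^{-s/2})\le n^{o(1)}(n^{-2}+|\xi|^{-s}).$$
Since $|\hat v(\xi)|\le C\min(1,R|\xi|)$ and $\|v\|_2^2\le Cr^{-2}$, the last integral in (11) is at most $n^{o(1)}(n^{-2}r^{-2}+R^{s-2})$. Thus $ES_G^2\le n^{-c}$ for large $n$, which proves (10).

Taking all weights equal to one shows that $U_r-U_R$ is negligible. Also $u_R\le4u_R*u_R$, so (9) gives, for large $n\in\mathcal N$,
$$U_r\le4\|u_R*\nu_n\|_2^2+1\lesssim W^2+1.\tag{12}$$

**Step 4: Poisson counts.** Fix $\ell$, a rational $t>0$ and an integer $q\ge0$. Fix a continuous $w:\mathbb R^2\to[0,1]$ from a countable family that determines measures. Put $r=tn^{-1/2}$. For good $i$, let $V_i$ count the other good points within distance $r$ of $Z_i$, and let $V_i^G$ count those that are free for $G$. We apply (10) with $w_i^G=w(Z_i)1\{V_i^G=q\}$ and show that it reduces to
$$\frac{q+1}{4t^2n}\sum_{i\ \rm good}w(Z_i)1\{V_i=q+1\}-\frac1n\sum_{i\ \rm good}w(Z_i)1\{V_i=q\}\,(u_R*\nu_n)(Z_i)\to0.\tag{13}$$

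Regard both terms of (13) as sums over pairs $(i,j)$. Points in one quadrant of a ball of radius $r$ are within distance $r$ of each other. So any such ball contains at most $C_q$ good points with $V_i\le q+1$. It also contains at most $C_q$ points that are free for a given $G$ and have $V_i^G=q$.

Consider first the $u_r$ term. Suppose $j\in G$ has no other linked sample point within distance $2r$. Then every good neighbor $i$ of $j$ is free for $G$ and has $V_i^G=V_i-1$. Such a $j$ contributes equally to (10) and (13). There are at most $16t^2nU_{2r}^*$ remaining indices $j$, and each contributes $O(1/n)$.

In the $u_R$ term, a pair $(i,j)$ can contribute differently only if $Z_i$ is within distance $r$ of some $Z_{j'}$, with $j'$ equal or linked to $j$. Then $|Z_j-Z_{j'}|\le2R$, and each $(j,j')$ accounts for at most $2C_q$ indices $i$. The error is $O(U_{2R}^*+1/(nR^2))$. This proves (13).

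Along any subsequence, extract weak limits $\pi_q$ of the measures $n^{-1}\sum_{i\ \rm good}1\{V_i=q\}\delta_{Z_i}$. These measures are dominated by $\nu_n$. So (8), with the continuous approximation of $f^\ell$ used there, turns (13) into
$$(q+1)\pi_{q+1}=4t^2f^\ell\,\pi_q.$$
By (12), $n^{-1}\sum V_i=4t^2U_r$ stays bounded, so $\sum_q\pi_q=f^\ell\,dz$. These equations have a unique solution: conditionally on the location $z$, the count is Poisson with mean $4t^2f^\ell(z)$.

Now restore the points that are not good. Each of them affects $\min(V_i,k)$ for at most $4k$ good indices, by the quadrant argument. Their limiting fraction $\mu(K_\ell^c)$ tends to zero as $\ell\to\infty$. Since $\rho_i\le r$ exactly when $Z_i$ has at least $k$ neighbors within distance $r$, the empirical law of $(Z_i,4n\rho_i^2)$ converges to that of
$$\big(Z,\ \Gamma_k/f_2(Z)\big).\tag{14}$$

**Step 5: Marginal counts.** By (8) with $m=1$, the number of good $j$ with $|X_j-X_i|\le tn^{-1/2}$ is $2t\sqrt n\,(f^\ell(X_i)+o(1))$ for most good $i$. Apply (3) with $\lambda$ the counting measure of the remaining points. It shows that their relative contribution to these counts is on average at most $3\mu(K_\ell^c)+o(1)$.

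Letting $\ell\to\infty$, the full count is $2t\sqrt n\,(f_1(X_i)+o(1))$ for most $i$. By monotonicity this is uniform over $t$ in compact subsets of $(0,\infty)$. By (14), $\sqrt n\rho_i$ is tight in $(0,\infty)$. The same reasoning applies to the second coordinate, so for most $i$
$$J_i=\psi(k)-\log\big(4n\rho_i^2f_1(X_i)f_1(X_{i+\tau})\big)+o(1).$$
The theorems of Lusin and Birkhoff let us replace $\log f_1$ by a continuous function outside an arbitrarily small fraction of the indices. With (14), this proves (a) along $\mathcal N$.

**Step 6: Uniform integrability.** Assume (R1). We use $|\psi(a)-\log a|\le1$ for $a\ge1$.

The open squares with centers $Z_i$ and radii $\rho_i$ cover any point $z$ at most $4k$ times, by Stone's cone argument [20]. In each quadrant at $z$, the square of the farthest covering center contains all the other covering centers, so there are at most $k$ of them. Counting the points $(X_j,X_{j'+\tau})$ in these squares gives $\sum_in_in_i'\le4kn^2$. Hence $n^{-1}\sum_ie^{-J_i}$ is bounded, which controls the lower tail.

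For the upper tail, write
$$J_i\le C+\log\frac{n\rho_i}{n_i}+\log\frac{n\rho_i}{n_i'}+\log\frac1{n\rho_i^2}.\tag{15}$$
Consider the intervals $(X_i-\rho_i,X_i+\rho_i)$ with $n_i\le\varepsilon n\rho_i$. They lie in a fixed bounded interval and have a subcover with overlap at most two. They therefore contain at most $C\varepsilon n$ sample points. So the first logarithm in (15) has a uniformly exponential upper tail, and so does the second.

For the third logarithm, take $r=e^{-A\ell}n^{-1/2}$ at level $\ell$. Almost surely, for all large $n\in\mathcal N$ and all $\ell$,
$$U_r\le W'e^{C_1\ell},$$
where $W'$ is finite and $C_1$ does not depend on $A$. For $\ell\le\ell_n$ this is (12). For $\ell>\ell_n$ it follows from (7), Markov's inequality and $\sum_{n\in\mathcal N}e^{-\ell_n}<\infty$.

Choose $2A=C_1+1$. Then at most $4n^2r^2U_r\le4W'ne^{-\ell}$ good points have a good neighbor within distance $r$. Any point that is not good lies within distance $r$ of at most four of the other good points. Therefore
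$$\frac1n\#\{i:\sqrt n\rho_i\le e^{-A\ell}\}\le4W'e^{-\ell}+\frac5n\#\{i:x_i\notin K_\ell\}.$$
Sum over $\ell\ge M$. By Birkhoff's theorem, the upper limit of the sum is at most
$$CW'e^{-M}+5\sum_{\ell\ge M}\mu(K_\ell^c),$$
which tends to zero as $M\to\infty$, by (R1).

The empirical laws of the $J_i$ are thus uniformly integrable. Their limit is integrable and their means converge. Since $E\log\Gamma_k=\psi(k)$, this proves (b) along $\mathcal N$.

**Step 7: All sample sizes.** We use a one-point stability bound of the kind found in [8]. Adding $Z_{n+1}$ changes at most $4k$ radii, and each affected $J_i$ changes by $O(\log n)$. For any other $i$, $\psi(n_i)$ changes only if $|X_{n+1}-X_i|<\rho_i$, and then by $1/n_i$. In that case, if $X_i$ is the $j$th point on its side of $X_{n+1}$, we have $n_i\ge j$. The same holds for $n_i'$.

The absolute changes in the $J_i$ therefore total $O(\log n)$, and the new summand is also $O(\log n)$. Consecutive elements of $\mathcal N$ have ratio $1+O(\log^{-3}n)$, so (a) and (b) extend to all $n$. ∎

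### F. Evaluation of the estimators and their parameters

**Corollary 1.** *Assume (H) or (M), with $D>0$. For typical $\varphi$, Theorems 1 and 2 hold with $d_m=\min(D,m)$, at every lag. If $D<2$, then $\mathbf I(\tau)=\infty$.*

*Proof.* The dimension formula is known [14], and we check it for our perturbation. Fix $t<\min(D,m)$ and $t<t'<D$. Restrict $\mu$ to a set of nearly full measure on which $|y-y'|$ is bounded below, and on which the balls of radius $r$ about $y$ and $y'$ have measure at most $Cr^{t'}$. Then $\Delta^{-t}$ is integrable over pairs from this set.

By (4), the image of the restricted measure in $\mathbb R^m$ has finite expected $t$-energy. Its lower local dimension is therefore at least $t$. Differentiation of measures transfers this bound to $\mu_m$. The upper bound $\min(D,m)$ holds for every Lipschitz image in $\mathbb R^m$. Inequality (4) also excludes ties among the $Z_i$.

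Finally, $\mu_2\ll\mu_1\times\mu_1$ would force $d_2=2d_1$, which fails for $0<D<2$. ∎

Table I evaluates the limits for the standard parameter choices considered in [4].

**Table I.** Limit of the estimate divided by $\log n$, for typical observables.

| Estimator | $0<D\le1$ | $1<D<2$ | $D\ge2$ |
|---|---|---|---|
| KNN, any $k=n^{o(1)}$ | $1$ | $(2-D)/D$ | $0$ |
| ED, $b\sim\sqrt{n/5}$ | $D/2$ | $(2-D)/2$ | $0$ |
| KE, $h_1\propto n^{-1/5}$, $h_2\propto n^{-1/6}$ | $(7D-2)/30$ | $(2-D)/6$ | $0$ |

For the Hénon map the observable needs no perturbation.

**Corollary 2.** *Let $T(u,v)=(1-a_1u^2+v,\ a_2u)$ with $a_1\ne0$ and $0<|a_2|<1$, and let $\varphi(u,v)=u$. Let $\mu$ be a compactly supported ergodic Sinai–Ruelle–Bowen (SRB) measure with exponents $\lambda_1>0>\lambda_2$. Then the column $1<D<2$ of Table I applies, with $D=1+\lambda_1/|\lambda_2|$. In particular, for all fixed $k,\tau$ and almost every $x$,*
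$$\frac{I_{\rm KNN}}{\log n}\to\frac{|\lambda_2|-\lambda_1}{|\lambda_2|+\lambda_1}.$$

*Proof.* The entropy of an SRB measure is $h=\lambda_1$, and $D=h(1/\lambda_1+1/|\lambda_2|)$ [21]. Since $\lambda_1+\lambda_2=\log|a_2|<0$, we have $1<D<2$. In particular, algebraic curves have measure zero.

For every $u$, the first coordinate $u_j(u,v)$ of $T^j$ is a polynomial of degree $2^{j-1}$ in $v$. So there are almost surely no ties, and $(u,u_\tau)$ is a local diffeomorphism almost everywhere. Thus $\mu_2$ is a countable sum of bi-Lipschitz images of pieces of $\mu$, and $d_2=D$.

Suppose the unstable direction were vertical on a set of positive measure. The unstable leaves are $C^\infty$ and carry absolutely continuous conditional measures. At almost every point of that set, vertical tangencies would then accumulate along the leaf, giving contact of infinite order with a vertical line. By recurrence, some $T^j$ maps one such point to another. All $v$-derivatives of $u_j$ would vanish at the first point, which is impossible for a nonconstant polynomial. Hence $\mu_1$ is absolutely continuous, and $d_1=1$. ∎

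Such measures exist for a set of parameters of positive Lebesgue measure [22].

## IV. Discussion

Absence of noise does not by itself make the nearest neighbor estimator inconsistent. Below dimension two, its increase with $n$ is convergence to the true value, which is infinite. Above dimension two, under (R1), it converges to a finite true value for typical observables.

The results also give a precise form to the stability reported in [4]. Neither the finite limit nor the growth coefficient depends on a fixed $k$. The growth coefficients of the other two estimators depend on the rule chosen for the bins or bandwidths.

Several questions remain open. At $D=2$ we show only that the nearest neighbor estimate is $o(\log n)$. For a general hyperbolic measure with $D>2$ we prove Theorem 3(a), while convergence of the mean uses (R1). Theorem 3 gives no rate, so it does not exclude a visible drift at the sample sizes of [4]. The existence of an SRB measure at the classical Hénon parameters is unproved, and we have not verified our hypotheses for the Ikeda or Mackey–Glass systems. Adaptive partitions and noisy observations are not treated.
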